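\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Az}{Az}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
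\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Azumaya loci of two invariant subalgebras of rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At $t=0$, the degree zero subalgebra and the Dunkl angular momentum subalgebra of a rational Cherednik algebra are products of prime PI-algebras. For one distinguished factor, Bellamy, Feigin and Hird proved that the regular locus of the centre lies in the Azumaya locus, and left open whether the two coincide.

We determine the Azumaya locus of every factor, at every parameter. In rank at least three it equals the regular locus, and the proof does not use the classification of reflection groups. In rank two equality can fail, already in type $B_2$, and we find all the additional points. We also determine exactly when the (quantum) Hamiltonian reduction of the Cherednik algebra by its grading torus has finite global dimension.
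\end{abstract}

\maketitle

\section{Introduction}

Let $W\subset \mathrm{GL}(\h)$ be an irreducible complex reflection group of rank $n$ and $H_{t,c}$ its rational Cherednik algebra \cite{EG}. At $t=0$, representation theory detects the singularities of the Calogero--Moser space $X_c=\Spec Z(H_{0,c})$: a simple module has the largest possible dimension precisely when its support is a smooth point. In other words, the Azumaya locus equals the regular locus. The inclusion of the former in the latter comes from a result of Brown and Goodearl \cite{BG} on algebras of finite global dimension.

Feigin and Hakobyan \cite{FH} introduced the \textit{degree zero} and the \textit{Dunkl angular momentum} subalgebras of $H_{t,c}$. Bellamy, Feigin and Hird \cite{BFH} identified these with the invariant rings $H_{t,c}^\Gamma$, where $\Gamma$ is respectively the grading torus $\T$ or, for real $W$, the group $\SL_2$. The centre $Z(W)$ is cyclic, of order $\ell$ say, and its primitive idempotents $\ba_i$ give a decomposition
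\[
H_{0,c}^\Gamma=\bigoplus_{i\in\Z/\ell\Z}A_i,\qquad A_i=\ba_iH_{0,c}^\Gamma .
\]
Each $A_i$ is prime, and its centre is the ring of functions on $Y_c=X_c/\!\!/\Gamma$. Put $\Wb=W/Z(W)$. For the factor $A_0$ attached to the trivial character, \cite[Theorem~7.18]{BFH} states that the PI-degree is $|\Wb|$, that the regular locus $Y_c^{\reg}$ is contained in the Azumaya locus $\Az(A_0)$, and that the simple modules supported on $Y_c^{\reg}$ afford the regular representation of $\Wb$. Whether $\Az(A_0)=Y_c^{\reg}$ is left open in \cite[Remark~7.19]{BFH}.

In this article we compute $\Az(A_i)$ for both choices of $\Gamma$ and for all $W$, $c$ and $i$.

\subsection*{Rank at least three}
Here the answer is the expected one.

\begin{thm*}(\ref{thm:main})
Let $n\ge3$. For all $c$ and $i$, the algebra $A_i$ has PI-degree $|\Wb|$ and
\[
\Az(A_i)=Y_c^{\reg}.
\]
This locus parametrizes the closed $\Gamma$-orbits in $X_c$ that consist of smooth points with stabilizer $Z(W)$. The simple $A_i$-modules supported on it are isomorphic to $\ba_i\C W$ as $W$-modules.
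\end{thm*}

The result of Brown and Goodearl cannot be applied to $A_i$ when $\Gamma=\T$, since the global dimension is then always infinite (Corollary~\ref{cor:infinite}). Instead we reduce the problem, for both groups $\Gamma$, to the $\T$-fixed points of $X_c$. There the Azumaya property forces $|\Wb|$ to divide the dimensions of infinitely many graded pieces of a Verma module, and an estimate for binomial coefficients rules this out. Divisibility properties of graded characters were used earlier by Gordon \cite{Gordon} and Bellamy \cite{Bellamy} to find singular points of $X_c$ itself.

\subsection*{Rank two}
For $\lambda\in\Irr W$ let $\chi_\lambda$ be its character, define $\iota(\lambda)\in\Z/\ell\Z$ by $\ba_{\iota(\lambda)}\lambda=\lambda$, and put $h_\lambda=|\Wb|/\dim\lambda$. Let $\m_\lambda\in Y_c$ be the image of the $\T$-fixed point attached to $\lambda$. In \eqref{eq:Pi} we define an explicit product $\Pi_\lambda(c)$ of linear forms in $c$.

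\begin{thm*}(\ref{thm:ranktwo})
Let $n=2$ and $\Gamma=\T$. The map $\lambda\mapsto\m_\lambda$ is a bijection
\[
\{\lambda\in\Irr W\mid \iota(\lambda)+h_\lambda-1=i,\ \Pi_\lambda(c)\ne0\}\longrightarrow\Az(A_i)\setminus Y_c^{\reg}.
\]
The polynomial $\Pi_\lambda$ is non-zero if and only if $\chi_\lambda(w)=0$ whenever $w^\ell\neq1$.
\end{thm*}

For instance, $\Az(A_0)\ne Y_c^{\reg}$ in type $B_2$ whenever the two parameters satisfy $c_1\ne\pm c_2$. Corollary~\ref{cor:list} lists all the groups for which equality can fail.

\subsection*{(Quantum) Hamiltonian reduction}
Let $\eu\in H_{t,c}$ be the Euler element and $E_\lambda(c)$ its eigenvalue on the lowest weight space of the Verma module $\Delta(\lambda)$. Set
\[
B^i_{t,c,\zeta}=\ba_iH_{t,c}^\T/\langle\eu-\zeta\rangle,\qquad\zeta\in\C.
\]
Using the affinity theorem of Bellamy and Martino \cite{BM}, it is shown in \cite[Theorem~8.10]{BFH} that $B^0_{t,c,\zeta}$ has finite global dimension for Weil generic parameters. We find that the exceptions form a finite union of hyperplanes.

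\begin{thm*}(\ref{thm:gldim})
For any $(t,c,\zeta)$, the algebra $B^i_{t,c,\zeta}$ has infinite global dimension if and only if $\zeta=E_\lambda(c)-jt$ for some $1\le j\le n-1$ and some $\lambda\in\Irr W$ with $\iota(\lambda)=i+j$.
\end{thm*}

\subsection*{Outline of the article}
Section~\ref{sec:RCA} fixes notation and states the results that we quote. Section~\ref{sec:reduction} deals with the points of $X_c$ that are not fixed by $\T$. The fixed points are studied in Section~\ref{sec:fixed}, which completes the case $n\ge3$, and in Section~\ref{sec:two}, which treats $n=2$. Section~\ref{sec:QHR} concerns the Hamiltonian reduction.

\subsection*{Conventions}
The ground field is $\C$, and points of affine varieties are identified with maximal ideals. As in \cite{BFH}, we assume that $n\ge2$ if $\Gamma=\T$, and that $W$ is real and $n\ge3$ if $\Gamma=\SL_2$.

\section{The rational Cherednik algebra and its invariants}\label{sec:RCA}

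In this section we collect the definitions and known results needed later.

\subsection{The centre of $W$}
We identify $Z(W)$ with the group of $\ell$th roots of unity in $\T=\C^\times$ through its action on $\h^*$. Let $\ba_i$ be the idempotent of the character $z\mapsto z^i$. The $W$-module $\ba_i\C W$ has dimension $|\Wb|$ and its character vanishes outside $Z(W)$. In particular,
\begin{equation}\label{eq:squares}
\sum_{\iota(\lambda)=i}(\dim\lambda)^2=|\Wb|.
\end{equation}
By a theorem of Schur, $h_\lambda=|\Wb|/\dim\lambda$ is an integer. The degrees of $W$ have product $|W|$ and greatest common divisor $\ell$; see \cite{LT}. Together with \eqref{eq:squares} and the irreducibility of $\h$, this gives
\begin{equation}\label{eq:lower}
|\Wb|\ge\max(\ell^{n-1},n^2).
\end{equation}

\subsection{The Euler element and Verma modules}
Let $c$ be a class function on the set $\mathcal S$ of reflections in $W$. For $s\in\mathcal S$ put $\epsilon_s=\det_{\h^*}(s)$ and $\gamma_s=-2c_s/(1-\epsilon_s)$. In the normalization of \cite{BFH}, the algebra $H=H_{t,c}$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by
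\[
[x,x']=[y,y']=0,\qquad [y,x]=t\,x(y)+\sum_{s\in\mathcal S}\gamma_s\,(x-s(x))(y)\,s,
\]
for $x,x'\in\h^*$ and $y,y'\in\h$. Multiplication $\C[\h]\otimes\C W\otimes\C[\h^*]\to H$ is bijective \cite[Theorem~1.3]{EG}. Placing $\h^*,W,\h$ in degrees $1,0,-1$ gives a grading $H=\bigoplus_jH_j$, and so an action of $\T$ with $H^\T=H_0$. The subgroup $Z(W)\subset\T$ acts by conjugation, and $u\ba_i=\ba_{i+j}u$ for $u\in H_j$. If $W$ is real, the action extends to $\SL_2\supset\T$, fixing $W$ pointwise \cite[Corollary~5.3]{EG}.

Fix dual bases $x_a$ of $\h^*$ and $y_a$ of $\h$, and put $\bz=\sum_s\gamma_ss$. The Euler element
\begin{equation}\label{eq:euler}
\eu=\sum_ax_ay_a+\bz=\sum_ay_ax_a-nt+\sum_s\gamma_s\epsilon_ss
\end{equation}
satisfies $[\eu,u]=jtu$ for $u\in H_j$. The element $\bz$ acts on $\lambda\in\Irr W$ by the scalar
\[
E_\lambda=E_\lambda(c)=\sum_{s\in\mathcal S}\gamma_s\frac{\chi_\lambda(s)}{\dim\lambda}.
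\]
The Verma module $\Delta(\lambda)=\C[\h]\otimes\lambda$ is induced from the $\C[\h^*]\rtimes W$-module $\lambda$ on which $\h$ acts by zero. It is graded by $\Delta(\lambda)_j=S^j\h^*\otimes\lambda$, and $\eu$ acts on this piece by $E_\lambda+jt$. Let $N(\lambda)$ be the largest graded submodule with $N(\lambda)_0=0$, and put $L(\lambda)=\Delta(\lambda)/N(\lambda)$.

\subsection{The case $t=0$}
Until Section~\ref{sec:QHR} we write $H=H_{0,c}$ and $Z=Z(H)$. The following facts are from \cite{EG} and \cite{Gordon}; see also the survey \cite{Thiel}.
\begin{enumerate}
\item[(I)] $H$ is finite over $Z$, and $Z$ is a domain, finite over its subalgebra $\C[\h]^W\otimes\C[\h^*]^W$. Thus the $\T$-fixed points of $X_c$ are the finitely many points lying over the origin of $\h/W\times\h^*/W$.
\item[(II)] A simple $H$-module $L$ has dimension at most $|W|$, with equality if and only if its support $\n\in X_c$ is smooth. In that case $H/\n H=\End(L)$ and $L\cong\C W$ as a $W$-module.
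\item[(III)] The simple $H$-modules supported at $\T$-fixed points are the $L(\lambda)$.
\end{enumerate}

Let $A$ be a prime affine algebra, finite over its centre, of PI-degree $d$. Its simple modules have dimension at most $d$, and its Azumaya locus $\Az(A)$ is open and dense in $\Spec Z(A)$. A point $\m$ lies in $\Az(A)$ if and only if it supports a simple module of dimension $d$, if and only if $A/\m A\cong\mathrm{Mat}_d(\C)$. See \cite[Section~III.1]{BGbook}.

Let $\pi\colon X_c\to Y_c=\Spec Z^\Gamma$ be the quotient map. We will use the following results, which are Corollaries~6.10 and~7.7, Lemma~7.15 and Theorem~7.18 of \cite{BFH}.

\begin{thm}[Bellamy--Feigin--Hird]\label{thm:BFH}
Each $A_i$ is a prime affine algebra, finite over its centre $\ba_iZ^\Gamma\cong Z^\Gamma$. Every point of $Y_c^{\reg}$ supports a simple $A_0$-module of dimension $|\Wb|$.
\end{thm}

\section{Reduction to the fixed points}\label{sec:reduction}

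In this section we compare simple $H^\Gamma$-modules with simple $H$-modules. We begin with a standard argument from invariant theory.

\begin{lem}\label{lem:orbit}
Let $\n\in X_c$ have closed $\Gamma$-orbit. The map $H^\Gamma\to(H/\n H)^{\Gamma_\n}$ is surjective. Every simple $H^\Gamma$-module supported at $\pi(\n)$ is a composition factor of the restriction of a simple $H$-module supported at $\n$.
\end{lem}

\begin{proof}
Let $I\subset Z$ be the ideal of the orbit. Then $H/IH$ is an equivariant coherent sheaf on $\Gamma/\Gamma_\n$, so $(H/IH)^\Gamma=(H/\n H)^{\Gamma_\n}$. Since $\Gamma$ is reductive, the map in the statement is surjective with kernel $J=(IH)^\Gamma$.

Let $S$ be a simple $H^\Gamma$-module supported at $\pi(\n)$, and put $M=H\otimes_{H^\Gamma}S$. This is a finitely generated equivariant $Z$-module with $M^\Gamma=S$. Its support is a non-empty, closed, $\Gamma$-stable subset of the fibre of $\pi$ through $\n$, and hence contains $\n$. By Nakayama's lemma $IM\ne M$. As $S$ generates $M$ over $H$, it follows that $JS\ne S$, so $JS=0$. Thus $S$ is a simple module over a subalgebra of the finite-dimensional algebra $H/\n H$. It is therefore a composition factor of $H/\n H$, and so of some simple $H/\n H$-module.
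\end{proof}

\begin{lem}\label{lem:nonfixed}
Let $L$ be a simple $H$-module whose support $\n$ is not fixed by $\T$. Then
\[
\dim\ba_iL=(\dim L)/\ell\le|\Wb|\quad\text{for all }i.
\]
If the restriction of $L$ to $H^\T$ has a composition factor of dimension $|\Wb|$, then $\n$ is smooth and $\T_\n=Z(W)$.
\end{lem}

\begin{proof}
By (I), the image of $\n$ in $\h/W$ or in $\h^*/W$ is a non-zero orbit. A linear form that vanishes at no point of this orbit gives an element $\xi$ of $\h^*$ or $\h$ acting invertibly on $L$. It permutes the spaces $\ba_iL$ cyclically, and the first claim follows using (II).

These spaces are $H^\T$-stable. So a composition factor of dimension $|\Wb|$ forces $\dim L=|W|$, whence $\n$ is smooth and $H/\n H=\End(L)$. The stabilizer $\T_\n$ contains $Z(W)$ and is generated by a root of unity $\theta$, of order $d$ say. It acts on $\End(L)$ as conjugation by an operator $\tilde\theta$, which we scale so that $\tilde\theta^d=1$. The eigenspaces of $\tilde\theta$ are $H^\T$-stable. Since $\tilde\theta\xi\tilde\theta^{-1}=\theta^{\pm1}\xi$, they all have dimension $|W|/d$. Hence $d\le\ell$.
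\end{proof}

Let $U\subset Y_c$ be the set of points $\pi(\n)$, where $\n$ is a smooth point with closed orbit and $\Gamma_\n=Z(W)$. When $\Gamma=\T$, let $F\subset Y_c$ be the image of the set of fixed points. It consists of the points $\m_\lambda$, where $\m_\lambda$ is the annihilator of $L(\lambda)$ in $Z^\T$. By Schur's lemma $Z^\T$ acts by scalars on $\Delta(\lambda)_0$, so $\m_\lambda$ annihilates all of $\Delta(\lambda)$.

\begin{lem}\label{lem:U}
Every simple $H^\Gamma$-module has dimension at most $|\Wb|$. We have $U\subset Y_c^{\reg}$, and each point of $U$ supports a simple $A_i$-module isomorphic to $\ba_i\C W$ as a $W$-module.
\end{lem}

\begin{proof}
For $\Gamma=\T$, Lemmas~\ref{lem:orbit} and~\ref{lem:nonfixed} give the bound outside the finite set $F$. Since $\Az(A_i)$ is dense, the PI-degree of $A_i$ is at most $|\Wb|$, so the bound holds everywhere. By Lemma~\ref{lem:orbit}, a simple $H^{\SL_2}$-module is a composition factor of a simple $H^\T$-module, so it satisfies the same bound.

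As $Z(W)$ acts trivially on $X_c$, Luna's slice theorem \cite{Luna} gives $U\subset Y_c^{\reg}$. Let $\n$ be as in the definition of $U$, and let $L$ be the simple $H$-module at $\n$. By Lemma~\ref{lem:orbit}, $H^\Gamma$ surjects onto $\End(L)^{Z(W)}=\prod_i\End(\ba_iL)$. Hence $\ba_iL\cong\ba_i\C W$ is a simple $A_i$-module.
\end{proof}

\begin{lem}\label{lem:singular}
For $\Gamma=\T$, every point of $F$ is singular in $Y_c$.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_n$ be homogeneous generators of $\C[\h]^W$. By (I), the irreducible variety $Y_c$ is finite and surjective over the normal variety $(\h/W\times\h^*/W)/\!\!/\T$, of dimension $2n-1$. In the latter, the images of $\{f_1=0\}$ and $\{f_2=\dots=f_n=0\}$ are irreducible, have dimensions $2n-2$ and $n$, and meet only in the vertex. By going down, they lift to subvarieties of $Y_c$ through $\m_\lambda$ that have the same dimensions and finite intersection. If $\m_\lambda$ were smooth, this intersection would have dimension at least $(2n-2)+n-(2n-1)=n-1>0$.
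\end{proof}

\begin{prop}\label{prop:torus}
Let $\Gamma=\T$. Then $U=Y_c^{\reg}$, each $A_i$ has PI-degree $|\Wb|$, and
\[
Y_c^{\reg}\subset\Az(A_i)\subset Y_c^{\reg}\sqcup F.
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:orbit} and~\ref{lem:nonfixed}, a simple module of dimension $|\Wb|$ is supported in $U\cup F$. Hence Theorem~\ref{thm:BFH} and Lemma~\ref{lem:singular} give $Y_c^{\reg}\subset U$. In particular $U$ is non-empty, and all the claims follow from Lemma~\ref{lem:U}.
\end{proof}

\section{Azumaya fixed points}\label{sec:fixed}

In this section we find necessary conditions for a point of $F$ to be Azumaya, and show that they cannot be met when $n\ge3$.

\subsection{Graded pieces of Verma modules}
Each non-zero $L(\lambda)_k$ is a simple $H^\T$-module, because every non-zero vector in it generates $L(\lambda)$. It belongs to the factor indexed by $\iota(\lambda)+k$.

\begin{prop}\label{prop:fixed}
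Let $\Gamma=\T$ and $\m\in F\cap\Az(A_i)$. There is a unique pair $(\lambda,k)$ such that $L(\lambda)_k$ is the simple $A_i$-module supported at $\m$. Moreover:
\begin{enumerate}
\item[(i)] $N(\lambda)_k=0$, and so $h_\lambda=\binom{k+n-1}{n-1}$;
\item[(ii)] $h_\lambda$ divides $\binom{k+a\ell+n-1}{n-1}$ for all integers $a\ge0$;
\item[(iii)] $\chi_\lambda(w)=0$ for all $w\in W$ with $w^\ell\ne1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the simple $A_i$-module at $\m$. It has dimension $|\Wb|$, and every $A_i$-module killed by $\m$ is a sum of copies of $S$. By Lemma~\ref{lem:orbit} and (III), $S\cong L(\lambda)_k$ for some $(\lambda,k)$. This pair is unique, because the shift of $L(\lambda)$ that places $S$ in degree zero is the only graded simple quotient of $H\otimes_{H_0}S$.

Part (i). The ideal $H_kH_{-k}$ of $H_0$ kills $N(\lambda)_k$, since $N(\lambda)_0=0$. It does not kill $S$, since $H_{-k}L(\lambda)_k=L(\lambda)_0$ and $H_kL(\lambda)_0=L(\lambda)_k$. As $N(\lambda)_k$ is a sum of copies of $S$, it is zero.

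Part (ii). The space $\Delta(\lambda)_{k+a\ell}$ is an $A_i$-module killed by $\m$, so its dimension is divisible by $|\Wb|=h_\lambda\dim\lambda$.

Part (iii). Choose $0\ne b\in\h$ with $wb=\omega b$ and $\omega^\ell\ne1$. Regard $\Delta(\lambda)$ as the space of polynomial maps $\phi\colon\h\to\lambda$. Since $Z$ commutes with $\C[\h]$, it acts on the fibre $\lambda$ of $\Delta(\lambda)$ at $b$. Write $\lambda=\bigoplus_\n\lambda_\n$ for the decomposition into non-zero generalized eigenspaces.

Each $\n$ that occurs lies over $\m$, and is not fixed by $\T$ because $b\ne0$. If $L$ is a simple $H$-module at $\n$, then $\ba_iL$ is non-zero by Lemma~\ref{lem:nonfixed}, so it contains $S$. The same lemma gives $\T_\n=Z(W)$. Thus $\omega\in\T$ fixes none of these points $\n$.

Now define $(\tau\phi)(v)=w\,\phi(\omega w^{-1}v)$. Then $(\tau\phi)(b)=w\,\phi(b)$, and $\tau z\tau^{-1}=\omega^jz$ for $z\in Z\cap H_j$. So $w$ permutes the summands $\lambda_\n$ without fixing any of them, and its trace is zero.
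\end{proof}

\subsection{Rank at least three}

\begin{lem}\label{lem:binomial}
Let $n\ge3$, $\ell\ge1$ and $k\ge0$. If a positive integer $g$ divides $\binom{k+a\ell+n-1}{n-1}$ for all $a\ge0$, then $g^2\le\max(\ell^{n-1},n^2)$.
\end{lem}

\begin{proof}
Fix a prime $p$, and let $g_p$ and $q$ be the $p$-parts of $g$ and $\ell$. Let $0\le r<q$ be the residue of $k$ modulo $q$. Then $r$ is a $p$-adic limit of integers $k+a\ell$ with $a\ge0$. Polynomials with rational coefficients are $p$-adically continuous, so $g_p$ divides $\binom{r+n-1}{n-1}$. In particular $g_p=1$ if $q=1$. By Legendre's formula, a prime power dividing a non-zero binomial coefficient $\binom Mm$ is at most $M$. Therefore
\[
g_p\le q+n-2.
\]

We claim that $g_p^2\le q^{n-1}$ unless $(n,q)=(4,2)$. We may assume $q\ge2$. If $n=3$, then $g_p\le q+1$ forces $g_p\le q$, both being powers of $p$. If $n\ge4$ and $q\ge3$, then $(q+n-2)^2\le q^{n-1}$ by induction on $n$, starting from $(q+2)^2\le q^3$. If $q=2$, then $g_2\le4$ for $n=5,6$, while $n^2\le2^{n-1}$ for $n\ge7$. This proves the claim.

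Thus $g^2\le\ell^{n-1}$, except possibly when $n=4$ and $\ell\equiv2\pmod4$. In that case $g_2\le4$, and for odd $p$ the bound $g_p\le q+2$ gives $g_p\le q$. So $g^2\le4\ell^2$. This is at most $\ell^3$ if $\ell\ge6$, and equals $n^2$ if $\ell=2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $\Gamma$ be $\T$ or $\SL_2$. For all $c$ and $i$, the algebra $A_i$ has PI-degree $|\Wb|$ and $\Az(A_i)=Y_c^{\reg}=U$. The simple $A_i$-modules supported on this locus are isomorphic to $\ba_i\C W$ as $W$-modules.
\end{thm}

\begin{proof}
First let $\Gamma=\T$. By Proposition~\ref{prop:torus} and Lemma~\ref{lem:U}, we must show that $F\cap\Az(A_i)$ is empty. If it is not, take $\lambda$ as in Proposition~\ref{prop:fixed}. Part (ii) of that proposition, Lemma~\ref{lem:binomial} and \eqref{eq:lower} give $h_\lambda^2\le|\Wb|$, that is, $(\dim\lambda)^2\ge|\Wb|$. By \eqref{eq:squares}, $\lambda$ is the only irreducible representation with its central character. Hence $\ba_{\iota(\lambda)}\C W$, and $S^j\h^*$ for all $j\equiv\iota(\lambda)$ modulo $\ell$, are multiples of $\lambda$. It follows that a reflection $s$ has trace zero on all these $S^j\h^*$.

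However, this trace is the coefficient of $q^j$ in $(1-q)^{1-n}(1-\epsilon_sq)^{-1}$. By partial fractions, it is the sum of a polynomial in $j$ of degree $n-2\ge1$ and a bounded function of $j$. It is therefore non-zero for large $j$, a contradiction.

Now let $\Gamma=\SL_2$. Let $S$ be a simple $A_i$-module of dimension $|\Wb|$, with support $\m$, and let $\n$ be \emph{any} point of the closed orbit over $\m$. By Lemma~\ref{lem:orbit}, $S$ occurs in a simple $H$-module $L$ supported at $\n$. It then occurs in a composition factor of $L|_{H^\T}$, which has dimension $|\Wb|$ by Lemma~\ref{lem:U}. By the case $\Gamma=\T$, the point $\n$ is not $\T$-fixed. So Lemma~\ref{lem:nonfixed} shows that $\n$ is smooth and $\T_\n=Z(W)$.

This holds at every point of the orbit, and $Z(W)$ is central in $\SL_2$. Hence every semisimple element of $\Gamma_\n$ lies in $Z(W)$. The orbit is affine, so $\Gamma_\n$ is reductive by Matsushima's theorem, and we conclude that $\Gamma_\n=Z(W)$. Thus $\m\in U$.

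Together with Lemma~\ref{lem:U}, this shows that for each $i$ the set $U$ is exactly the set of supports of simple $A_i$-modules of dimension $|\Wb|$. Taking $i=0$, Theorem~\ref{thm:BFH} gives $Y_c^{\reg}\subset U$. In particular $U$ is non-empty, and the theorem follows from Lemma~\ref{lem:U}.
\end{proof}

\section{The Azumaya locus in rank two}\label{sec:two}

In this section $n=2$ and $\Gamma=\T$. For $j\ge1$ put $\psi_j(w)=\mathrm{Tr}_{\h^*}(w^j)$ and
\[
m_j(\lambda,\mu)=\langle\chi_\lambda\psi_j,\chi_\mu\rangle=[\lambda\otimes S^j\h^*:\mu]-[\lambda\otimes S^{j-2}\h^*\otimes\Lambda^2\h^*:\mu],
\]
where $S^{-1}\h^*=0$. Define
\begin{equation}\label{eq:Pi}
\Pi_\lambda(c)=\prod_{j=1}^{h_\lambda-1}\ \prod_{\substack{\mu\in\Irr W\\ m_j(\lambda,\mu)>0}}\bigl(E_\lambda(c)-E_\mu(c)\bigr).
\end{equation}

\subsection{Singular vectors}
A non-zero vector of $\Delta(\lambda)$ is \textit{singular} if it is killed by $\h$. We locate the first singular vectors of positive degree using the deformed de Rham complex of Dunkl and Opdam \cite{DO}.

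\begin{lem}\label{lem:koszul}
We have $N(\lambda)_k=0$ if and only if $E_\mu(c)\ne E_\lambda(c)$ for all $\mu$ and $1\le j\le k$ with $m_j(\lambda,\mu)>0$.
\end{lem}

\begin{proof}
Singular vectors of positive degree lie in $N(\lambda)$, and the non-zero vectors of lowest degree in $N(\lambda)$ are singular. As $\Delta(\lambda)$ is torsion-free over $\C[\h]$, we have $N(\lambda)_k=0$ if and only if there are no singular vectors in degrees $1,\dots,k$.

Allow $t$ to vary for the moment. On $\Delta(\lambda)\otimes\Lambda^\bullet\h^*$ consider the $W$-equivariant differentials
\[
d=\sum_ay_a\otimes(x_a\wedge-),\qquad\partial=\sum_ax_a\otimes i_{y_a},
\]
where $i_y$ is contraction. For a reflection $s$, the derivation of $\Lambda^\bullet\h^*$ extending $1-s$ equals $1-s$, because $1-s$ has rank one on $\h^*$. The defining relations therefore give, on $p$-forms,
\[
d\partial+\partial d=\sum_ax_ay_a\otimes1+pt+\sum_s\gamma_s\,s\otimes(1-s)=\eu\otimes1+pt-\sum_s\gamma_s\,s\otimes s.
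\]
Fix $j\ge1$ and $\mu$, and put $C^p=\Hom_W(\mu,\Delta(\lambda)_{j-p}\otimes\Lambda^p\h^*)$. On these spaces $d\partial+\partial d$ is the scalar $\theta=E_\lambda-E_\mu+jt$. The Koszul complex $0\to C^2\to C^1\to C^0\to0$ given by $\partial$ is exact and independent of $t$. Choose a section $\sigma\colon C^0\to C^1$ of $\partial$. There are maps $\beta,\beta'\colon C^0\to C^2$, polynomial in $t$, such that
\[
du=\partial\beta u+\theta\sigma u,\qquad d(\partial v+\sigma u)=\theta v+\beta'u\qquad(u\in C^0,\ v\in C^2).
\]
The equation $d^2=0$ reads $\theta(\beta+\beta')=0$. Since $\theta$ is a non-zero polynomial in $t$, we get $\beta'=-\beta$.

Return to $t=0$. The multiplicity $\nu$ of $\mu$ among the singular vectors of degree $j$ is $\dim\ker(d|_{C^0})$. It is zero if $E_\mu\ne E_\lambda$. If $E_\mu=E_\lambda$, the formulas above give
\begin{equation}\label{eq:nu}
\nu=\dim\ker\beta=m_j(\lambda,\mu)+\dim\mathrm{coker}(d\colon C^1\to C^2).
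\end{equation}
This proves the ``only if'' part.

Conversely, let $j\ge1$ be the smallest degree containing a singular vector, and choose $\mu$ with $\nu>0$. Then $E_\mu=E_\lambda$. For $r<j$ the natural map $\Delta(\lambda)_r\to\Hom(S^r\h,\lambda)$ is injective, hence bijective. Under these identifications $y_1\colon\Delta(\lambda)_{j-1}\to\Delta(\lambda)_{j-2}$ is the transpose of multiplication by $y_1$, so it is surjective. Thus the cokernel in \eqref{eq:nu} vanishes and $m_j(\lambda,\mu)=\nu>0$.
\end{proof}

\subsection{Admissible characters}
Call $\lambda$ \textit{admissible} if $\chi_\lambda(w)=0$ whenever $w^\ell\ne1$.

Recall that $\Wb\subset\mathrm{PGL}_2$ is dihedral, tetrahedral, octahedral or icosahedral. If $\widetilde W\subset\SL_2$ is its preimage, then $\C^\times W=\C^\times\widetilde W$. Each $\lambda\in\Irr W$ extends to this group and then restricts irreducibly to $\widetilde W$. The character tables of the binary polyhedral groups give two facts. First, $\dim\lambda$ is at most $2,3,4,6$ in the four respective cases. Secondly, if $\dim\lambda=4$ (respectively $6$), then $|\chi_\lambda(w)|=1$ whenever $w$ has order $3$ (respectively $5$) in $\Wb$.

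\begin{prop}\label{prop:admissible}
If $\lambda$ is admissible then $\Pi_\lambda$ is a non-zero polynomial.
\end{prop}

\begin{proof}
Suppose that $m_j(\lambda,\mu)>0$, where $1\le j<h_\lambda$, and that $E_\mu(c)=E_\lambda(c)$ for all $c$. Put $\rho=\dim\mu/\dim\lambda$. Then $\iota(\mu)=\iota(\lambda)+j$, and $\chi_\mu(s)=\rho\chi_\lambda(s)$ for all $s\in\mathcal S\cup\{1\}$.

Suppose $\chi_\lambda(w)\ne0$, and let $\omega_1,\omega_2$ be the eigenvalues of $w$ on $\h^*$. By admissibility both lie in $Z(W)$, so $\omega_r^{-1}w\in\mathcal S\cup\{1\}$. Consequently
\begin{equation}\label{eq:ratio}
\chi_\mu(w)=\rho\,\omega_r^j\,\chi_\lambda(w)\qquad(r=1,2).
\end{equation}
In particular $\omega_1^j=\omega_2^j$ and $\psi_j(w)=2\omega_1^j$. It follows that
\[
\langle\chi_\lambda\psi_j,\chi_\lambda\psi_j\rangle=4,\qquad m_j(\lambda,\mu)=2\rho.
\]
By the Cauchy--Schwarz inequality, the positive integer $2\rho$ is $1$ or $2$.

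Suppose $\rho=1$. Then $\chi_\lambda\psi_j=2\chi_\mu$, so $\chi_\mu$ vanishes wherever $\chi_\lambda$ does. Consider
\[
V_1=\lambda\otimes S^{j-1}\h^*,\qquad V_2=\mu\oplus(\lambda\otimes S^{j-2}\h^*\otimes\Lambda^2\h^*),
\]
both of dimension $j\dim\lambda$. If $\omega_1\ne\omega_2$ and $\omega_1^j=\omega_2^j$, then $w$ has trace $0$ on $S^{j-1}\h^*$ and trace $-\omega_1^j$ on $S^{j-2}\h^*\otimes\Lambda^2\h^*$. By \eqref{eq:ratio}, the characters of $V_1$ and $V_2$ therefore vanish outside $Z(W)$. Their central characters have consecutive indices, so one of them is the central character of a power of $\Lambda^2\h^*$. The multiplicity of this linear character in the corresponding $V_r$ is $j\dim\lambda/|\Wb|=j/h_\lambda$. This is not an integer, a contradiction.

Suppose $\rho=1/2$, so that $\dim\lambda\in\{2,4,6\}$. If $\dim\lambda=2$, then $|\chi_\lambda(s)|=2$ for all $s\in\mathcal S$. Then all reflections act on $\lambda$ by scalars, contradicting irreducibility. Otherwise $|\chi_\lambda(w)|=1$ for some $w$, and \eqref{eq:ratio} gives $|\chi_\mu(w)|^2=1/4$. This is impossible for an algebraic integer.
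\end{proof}

\begin{thm}\label{thm:ranktwo}
For all $c$ and $i$, the map $\lambda\mapsto\m_\lambda$ is a bijection
\[
\{\lambda\in\Irr W\mid \iota(\lambda)+h_\lambda-1=i,\ \Pi_\lambda(c)\ne0\}\longrightarrow\Az(A_i)\setminus Y_c^{\reg}.
\]
The simple $A_i$-module at $\m_\lambda$ is then $\Delta(\lambda)_{h_\lambda-1}$. The polynomial $\Pi_\lambda$ is non-zero if and only if $\lambda$ is admissible, and in that case $h_\lambda$ divides $\ell$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:torus}, the target is $F\cap\Az(A_i)$. If $\Pi_\lambda(c)\ne0$, Lemma~\ref{lem:koszul} shows that $\Delta(\lambda)_{h_\lambda-1}=L(\lambda)_{h_\lambda-1}$. This is a simple module of dimension $h_\lambda\dim\lambda=|\Wb|$, so the map is well defined.

Conversely, a point of $F\cap\Az(A_i)$ determines a unique pair $(\lambda,k)$ by Proposition~\ref{prop:fixed}. Part (i) of that proposition gives $k=h_\lambda-1$ and $N(\lambda)_k=0$, so $\Pi_\lambda(c)\ne0$ by Lemma~\ref{lem:koszul}. Hence the map is bijective.

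If $\Pi_\lambda(c)\neq0$ for some $c$, parts (ii) and (iii) now show that $h_\lambda$ divides $h_\lambda+\ell$ and that $\lambda$ is admissible. The remaining implication is Proposition~\ref{prop:admissible}.
\end{proof}

\begin{example}
Let $W$ be of type $B_2$, with parameters $c_1,c_2$. Then $\ell=2$ and $|\Wb|=4$. The only admissible representation is $\lambda=\h^*$, for which $h_\lambda=2$, $\iota(\lambda)=1$ and $E_\lambda=0$. The space $\Delta(\lambda)_1=\h^*\otimes\h^*$ is the sum of the four linear characters $\mu$, and $E_\mu=\pm2c_1\pm2c_2$. So $\Az(A_0)$ contains exactly one singular point of $Y_c$ if $c_1\ne\pm c_2$, and none otherwise.
\end{example}

\subsection{The list of groups}
We use the Shephard--Todd notation and the tables of degrees in \cite{LT}.

\begin{cor}\label{cor:list}
We have $\Az(A_0)\ne Y_c^{\reg}$ for some (equivalently, for generic) $c$ if and only if $W$ is one of
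\begin{gather*}
G(m,1,2)\text{ or }G(2m,2,2)\ (m\ge2),\qquad G(4m,4,2)\ (m\text{ odd}),\\
G_5,\ G_7,\ G_{10},\ G_{11},\ G_{14},\ G_{15},\ G_{16},\ G_{17},\ G_{18},\ G_{19}.
\end{gather*}
The other groups for which $\Az(A_i)\neq Y_c^{\reg}$ for some $i$ and $c$ are $G(4m,4,2)$ with $m$ even, $G_6$, $G_9$ and $G_{21}$.
\end{cor}

\begin{proof}
We must decide when an admissible $\lambda$ exists, and when one exists with $\iota(\lambda)+h_\lambda-1=0$. Put $D=|\Wb|/\ell$. If $\lambda$ is admissible then $h_\lambda$ divides $\ell$, that is, $D$ divides $\dim\lambda$.

For $G(m,p,2)$ we have $D=2p$ if $p$ is odd and $D=p/2$ if $p$ is even. Since $\dim\lambda\le2$, only $p=1,2,4$ can occur. The two-dimensional irreducible representations $\lambda_{a,b}$ are induced from characters $\mathrm{diag}(u,v)\mapsto u^av^b$ of the diagonal subgroup, where matrices act on $\h^*$. Their characters vanish outside this subgroup, and $\iota(\lambda_{a,b})=a+b$.

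In $G(m,1,2)$ and $G(2m,2,2)$, all diagonal elements satisfy $w^\ell=1$. So $\lambda_{1-m,0}$ is admissible, and it has $h_\lambda=m$, as required. In $G(4m,4,2)$ we have $D=2$ and $\ell=2m$. Modulo the centre, the diagonal elements with $w^\ell\ne1$ are the odd powers of $\mathrm{diag}(\eta,\eta^{-1})$, where $\eta$ has order $4m$. Hence $\lambda_{a,b}$ is admissible if and only if $a-b\equiv m\pmod{2m}$. Then $h_\lambda=2m$ and $\iota(\lambda)+h_\lambda-1\equiv m+2b-1$, which can vanish modulo $2m$ exactly when $m$ is odd.

For the primitive groups, the values of $D$ are
\[
\begin{array}{lll}
\text{tetrahedral}&G_4,\dots,G_7:&6,2,3,1;\\
\text{octahedral}&G_8,\dots,G_{15}:&6,3,2,1,12,6,4,2;\\
\text{icosahedral}&G_{16},\dots,G_{22}:&6,3,2,1,10,5,15.
\end{array}
\]
The bounds on $\dim\lambda$ exclude $G_4,G_8,G_{12},G_{13},G_{20}$ and $G_{22}$.

The exponent of $W$ divides the least common multiple $D\ell$ of its two degrees \cite{Springer}, and every element of $\Wb$ has prime power order. So if $w^\ell\ne1$, the image of $w$ in $\Wb$ is a non-trivial $p$-element for some prime $p$ dividing $D$. The representation $S^{r-1}\h^*$ is irreducible for $r\le3,4,6$ in the three respective rows. Its character vanishes at every non-central element whose order in $\Wb$ divides $r$. It is therefore admissible in the following cases:
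\[
\begin{array}{c|cccccc}
W&G_5,G_7&G_{10},G_{11},G_{14},G_{15}&G_{16},\dots,G_{19}&G_6&G_9&G_{21}\\\hline
r&2&4&6&3&3&5\\
h_\lambda&6&6&10&4&8&12
\end{array}
\]
In the first three columns $(r-1)+h_\lambda-1$ is even, so twisting by a power of $\Lambda^2\h^*$ gives an admissible $\lambda$ with $\iota(\lambda)+h_\lambda-1=0$. In the last three columns $\ell$ is even and every admissible $\lambda$ has the odd dimension $r$. Since $-1\in[W,W]$, it acts on $\lambda$ with determinant one, so $\iota(\lambda)$ is even. Hence $\iota(\lambda)+h_\lambda-1$ is odd.
\end{proof}

\section{The algebras of (quantum) Hamiltonian reduction}\label{sec:QHR}

In this section $\Gamma=\T$ and $n\ge2$.

\subsection{The Azumaya locus}
Let $Y_{c,\zeta}\subset Y_c$ be the hypersurface $\eu=\zeta$. By \cite[Section~8]{BFH}, the algebra $B^0_{0,c,\zeta}$ is prime with centre $\C[Y_{c,\zeta}]$, and $\eu$ is a moment map for the action of $\T$ on $X_c$.

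\begin{cor}
We have $Y_{c,\zeta}^{\reg}=Y_c^{\reg}\cap Y_{c,\zeta}$ and $\Az(B^0_{0,c,\zeta})=\Az(A_0)\cap Y_{c,\zeta}$. In particular, $\Az(B^0_{0,c,\zeta})=Y_{c,\zeta}^{\reg}$ if $n\ge3$.
\end{cor}

\begin{proof}
A regular point of a Cartier divisor is a regular point of the ambient variety. Conversely, a point of $Y_c^{\reg}=U$ is the image of a smooth point of $X_c$ with finite stabilizer. The differential of the moment map is non-zero there, and hence also at the image. This proves the first equality. It implies that $B^0_{0,c,\zeta}$ has PI-degree $|\Wb|$, which gives the second. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Global dimension}
From now on $t$ is arbitrary and $H=H_{t,c}$. Fix $i$ and $\zeta$. For $j,k\in\Z$ put
\[
B_{jk}=\ba_{i+j}H_{j-k}\big/(\eu-\zeta-jt)\,\ba_{i+j}H_{j-k},\qquad B=B_{00}=B^i_{t,c,\zeta}.
\]
Multiplication induces maps $B_{jk}\times B_{kl}\to B_{jl}$. Write $j\prec k$ if $1\in B_{jk}B_{kj}$. This relation is transitive. By the dual basis lemma, $j\prec0$ implies that $B_{0j}$ and $B_{j0}$ are projective left and right $B$-modules respectively.

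Filter $H$ by placing $\h$ in degree one and $\h^*,W$ in degree zero. Let $P=\C[\h\times\h^*]$ and $R=P/\langle\sum_ax_ay_a\rangle$, graded by $\T$-weight. Then $R$ is a domain and $\gr B_{jk}=\ba_{i+j}(R_{j-k}\otimes\C W)$.

The Segre ring $P_0$ is Gorenstein. By the K\"unneth formula on $\mathbb P^{n-1}\times\mathbb P^{n-1}$, the $P_0$-module $P_j$ is maximal Cohen--Macaulay for $|j|<n$. The same statements follow for $R_0$ and $R_j$. In particular, $\gr B$ and hence $B$ are noetherian of finite injective dimension on both sides. Moreover, for $|j|<n$,
\begin{equation}\label{eq:MCM}
\Ext^{>0}_{R_0}(R_{-j},R_0)=0,\qquad\Hom_{R_0}(R_{-j},R_0)=R_j.
\end{equation}
For the second equality, note that both sides are reflexive, and that they agree wherever some $x_ay_b$ is invertible, that is, away from the vertex.

The next proof uses Koszul complexes in the manner of Van den Bergh \cite{VdB}, and an affine cover in the manner of Hodges and Smith \cite{HS}.

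\begin{thm}\label{thm:gldim}
The algebra $B^i_{t,c,\zeta}$ has finite global dimension if and only if $E_\lambda(c)\ne\zeta+jt$ for all $1\le j\le n-1$ and all $\lambda\in\Irr W$ with $\iota(\lambda)=i+j$.
\end{thm}

\begin{proof}
Suppose that $B$ has finite global dimension, and let $1\le j\le n-1$. The module $\gr B_{0j}$ is the $\ba_i$-component of $(R_0\rtimes W)\otimes_{R_0}R_{-j}$. Also, $\gr\Ext^p_B(B_{0j},B)$ is a subquotient of $\Ext^p_{\gr B}(\gr B_{0j},\gr B)$, and a submodule of it when $p=0$; see \cite{Bjork}. So \eqref{eq:MCM} gives
\[
\Ext_B^{>0}(B_{0j},B)=0,\qquad\Hom_B(B_{0j},B)=B_{j0}.
\]
Since $B_{0j}$ has finite projective dimension, the first equality shows that it is projective. The algebra $B_{jj}$ acts faithfully on it, as one sees on associated graded modules. The dual basis lemma now gives $j\prec0$. If $\iota(\lambda)=i+j$ and $E_\lambda=\zeta+jt$, then $\Delta(\lambda)_0$ is a non-zero $B_{jj}$-module killed by $B_{j0}B_{0j}$. Hence there is no such $\lambda$.

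Conversely, assume the inequalities, and let $1\le j\le n-1$. By \eqref{eq:euler}, the image of $\sum_ax_ay_a$ in $B_{jj}$ is $(\zeta+jt-\bz)\ba_{i+j}$. This is invertible, so $j\prec j-1$. Similarly, the image of $\sum_ay_ax_a$ in $B_{j-n,j-n}$ is the central element of $\ba_{i+j-n}\C W$ acting on $\mu$ by $\zeta+jt-E_{\mu\otimes\Lambda^n\h^*}$. It is also invertible, so $j-n\prec j-n+1$. Therefore $k\prec0$ for all $|k|<n$.

For $k\ge1$, right multiplication by $\h^*$ defines a Koszul complex of left $H_0$-modules
\[
0\to H_{k-n}\otimes\Lambda^n\h^*\to\dots\to H_{k-1}\otimes\h^*\to H_k\to0.
\]
It is exact, because $H$ is free over $\C[\h]$ and $H/H\h^*$ lies in non-positive degrees. Its terms are torsion-free over $\C[\eu]$, so it stays exact modulo $\eu-\zeta$. By induction, $B_{0,-k}$ has finite projective dimension for all $k\ge0$. Using left multiplication instead, so does the right module $B_{k0}$. All these dimensions are bounded by the injective dimension of $B$.

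Let $f\in\C[\h]^W$ be homogeneous of degree $e>0$. Its adjoint action is locally nilpotent, so we may form $B_f=\ba_iH[f^{-1}]_0/\langle\eu-\zeta\rangle$. As a left $B$-module this is the direct limit of the $B_{0,-me}$, and as a right $B$-module it is the direct limit of the $B_{me,0}$. Hence it has finite flat dimension over $B$ on both sides. Also
\[
\gr B_f=\ba_i\bigl(\C[T^*V_f]\rtimes W\bigr),\qquad V_f=\{f\ne0\}\subset\mathbb P(\h).
\]
Since $T^*V_f$ is smooth and affine, $B_f$ has finite global dimension. Consequently, for a right $B$-module $M'$ and a left $B$-module $M$, the complex
\begin{equation}\label{eq:tor}
M'\otimes^L_BB_f\otimes^L_BM=(M'\otimes^L_BB_f)\otimes^L_{B_f}(B_f\otimes^L_BM)
\end{equation}
has homology in a bounded range of degrees that is independent of $M$ and $M'$.

Finally, let $f_1,\dots,f_n$ be homogeneous generators of $\C[\h]^W$. The \v Cech complex of $B$-bimodules
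\[
0\to B\to\bigoplus_aB_{f_a}\to\bigoplus_{a<b}B_{f_af_b}\to\dots\to B_{f_1\cdots f_n}\to0
\]
is exact. Indeed, its associated graded complex is exact, because the structure sheaf of $T^*\mathbb P(\h)$ has global sections $R_0$ and no higher cohomology. Thus $M'\otimes_B^LM$ is an iterated extension of a fixed finite collection of shifts of the complexes \eqref{eq:tor}. So $B$ has finite weak dimension. As $B$ is noetherian, it has finite global dimension.
\end{proof}

At $(t,c)=(1,0)$ the excluded values are $\zeta=-1,\dots,-(n-1)$, as for twisted differential operators on $\mathbb P^{n-1}$. Before reduction the obstruction is always present.

\begin{cor}\label{cor:infinite}
For all $t,c$ and $i$, the algebra $\ba_iH_{t,c}^\T$ has infinite global dimension.
\end{cor}

\begin{proof}
The equalities \eqref{eq:MCM} also hold with $P$ in place of $R$. If the global dimension were finite, the first paragraph of the preceding proof, with $j=1$ and without dividing by $\eu-\zeta$, would give $\ba_{i+1}\in H_1H_{-1}$. But $H_1H_{-1}$ kills $\Delta(\lambda)_0$ for every $\lambda$, and by \eqref{eq:squares} some $\lambda$ has $\iota(\lambda)=i+1$.
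\end{proof}

\end{document}
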